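\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\bar{\mathbb R}}
\newcommand{\Xb}{\bar X}
\newcommand{\F}{\mathcal F(X)}
\newcommand{\dhat}{\hat d}
\newcommand{\dx}{d^{\times}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\dd}[1]{\langle #1\rangle}
\newcommand{\pt}[1]{\textbf{(#1)}\ }

\title{A short construction of the geodesic flow of a hyperbolic complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Mineyev's theorem that every hyperbolic complex $X$ has a canonical flow space $\F$ whose orbits are geodesics and converge exponentially.

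The proof rests on two formulas. A finite sum of truncated visual metrics gives an invariant metric $\dhat$ on $X$ whose exponentiated Gromov product $\rho$ satisfies Ptolemy's inequality. The line from $a$ to $b$ is then the straight segment from $\rho(a,\cdot)$ to $\rho(b,\cdot)$ in the space of continuous functions on $\Xb$. The continuous cross-ratio, the horofunctions and the metric on the symmetric join are obtained along the way.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a \textsl{hyperbolic complex}: a connected, uniformly locally finite simplicial complex with Gromov hyperbolic 1-skeleton. Geodesics in $X$ are not determined by their endpoints, and asymptotic geodesics need not approach each other. For hyperbolic groups, Gromov \cite[8.3]{Gr} sketched a substitute for the geodesic flow in which the orbits are quasigeodesics; see also Math\'eus \cite{Ma} and Champetier \cite{Ch}. Mineyev \cite[Theorem 60]{Mi} proved a sharp statement for every $X$, with no group action assumed. His flow space $\F$ has an invariant metric in which the orbits are isometric copies of $\R$ and converge at a uniform exponential rate, and it carries continuous horofunctions. We reprove this theorem, with all nine of its parts, as Theorem~\ref{t:main}.

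The original proof has two halves. The first produces a metric $\dhat$ on $X$ whose double differences decay exponentially. It adapts the recursive construction of Mineyev and Yu \cite{MY}; the passage from vertices to simplices was later corrected by Mole \cite{Mo}. For non-elementary hyperbolic groups, Nica and \v Spakula \cite{NS} showed that the Green metric of a random walk has the same decay, by appeal to the strong Ancona inequalities of Gou\"ezel \cite{Go}. The second half builds the flow space from $\dhat$, inside a larger space called the symmetric join. Recent work such as \cite{CMR} allows other metrics as input and keeps this construction.

We replace the first half by the formula
\[
D_X(x,y)=\sum_{z}\max\{4\sigma_z(x,y)-1,\,0\},
\]
where $z$ runs over the vertices and $\sigma_z$ is the usual visual metric based at $z$. Only vertices near a geodesic $[x,y]$ contribute, so the number of terms is linear in $d(x,y)$. Each such vertex is far from $x$ or far from $y$, so its term is exponentially insensitive to moving one of the two points. This gives the required decay at once (Proposition~\ref{p:D}), with no recursion and no random walk.

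For the second half, recall that a geodesic in the projective model of $\mathbb H^n$ consists of the positive combinations of two vectors. We use the functions $\rho_a=e^{-2\kappa\dd{a|\cdot}_o}$ on $\Xb$ as the vectors. A point on the line from $a$ to $b$ is a positive combination of $\rho_a$ and $\rho_b$, and two points are compared through the logarithm of their ratio. The horofunction is then continuous by its definition, the topology is identified by one compactness argument, and exponential convergence is Ptolemy's inequality. The smoothing of finite lines and the case analyses at infinity in \cite{Mi} are not needed.

Several ingredients are borrowed. The closest precedent for $D_X$ is the work of Lajoinie-Dodel \cite[Section 4]{LD}, who obtains a strongly bolic metric on a hyperbolic group, up to an additive constant, from $p$-th powers of visual distances with $p$ large; compare the $L^p$ actions of \cite{CDHL}. We use a cut-off in place of the power, and we need the exponential rate. The step from exponential decay to Ptolemy's inequality and to continuity at infinity follows \cite[Lemma 6.2, Theorem 4.2]{NS}, which builds on \cite{Mi2}. The extension over simplices is Mole's. From \cite{Mi} we keep the summation over pairs of edges, the comparison of double differences by projection, the join as a set with three actions, and the plan of taking a supremum of horofunctions and averaging it along the flow as in \cite{Gr}. In our model that supremum is Thompson's metric on a cone \cite{Th}. Everything used from these sources is proved below. We quote only the textbook facts on $\partial X$ listed in~\ref{ss:hyp}.

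Section~\ref{s:prelim} fixes notation. Sections~\ref{s:dhat} and~\ref{s:rho} construct $\dhat$ and the cross-ratio. Sections~\ref{s:join}--\ref{s:conv} construct the metric on the join and study it. Section~\ref{s:main} states and proves the main theorem. Section~\ref{s:remarks} shows that the proof also covers the very metrics used in \cite{Mi}, and treats joins of arbitrary metric spaces.

\section{Preliminaries}\label{s:prelim}

\subsection{Double differences and equivalences}\label{ss:dd}
The \textsl{double difference} of a symmetric function $D$ is
\[
\dd{a,a'|b,b'}_D:=\tfrac12\big(D(a,b)-D(a',b)-D(a,b')+D(a',b')\big).
\]
It is unchanged when the two pairs are exchanged. In each pair it is antisymmetric and additive: $\dd{a,a'|b,b'}_D+\dd{a',a''|b,b'}_D=\dd{a,a''|b,b'}_D$. We use round brackets for the word metric $d$, and angle brackets with no subscript for the metric $\dhat$ constructed below. The \textsl{Gromov products} are $(a|b)_c:=(a,c|c,b)$ and $\dd{a|b}_c:=\dd{a,c|c,b}$.

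The symbol $O(1)$ denotes a quantity bounded independently of the points involved. Two real functions $\varphi,\psi$ are \textsl{$^{\times+}$equivalent} if $\varphi\in[1/A,A]\,\psi+O(1)$ pointwise for some $A\ge1$. A subset of a metric space is \textsl{cobounded} if every point is at distance $O(1)$ from it. A \textsl{$^+$isometry} is a map with cobounded image that changes distances by $O(1)$.

\subsection{Hyperbolic complexes}\label{ss:hyp}
Let $X$ be a hyperbolic complex, $V$ its vertex set, $d$ the word metric on $V$, and $\Isom(X)$ the group of simplicial automorphisms. We assume that $X$ is infinite, since otherwise there is no boundary and no flow. Let $\delta$ be the least positive integer such that
\begin{equation}\label{e:hyp}
(x|y)_z\ge\min\{(x|w)_z,(w|y)_z\}-\delta\qquad\text{for all }x,y,z,w\in V.
\end{equation}

\begin{lemma}\label{l:proj}
Let $x,y,z\in V$. Every geodesic edge path $[x,y]$ contains a vertex $c$, called a \textsl{projection} of $z$, with $(z|x)_c\le\delta+1$ and $(z|y)_c\le\delta+1$. It satisfies $d(z,c)\le(x|y)_z+2\delta+2$.
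\end{lemma}
\begin{proof}
As $c$ runs from $x$ to $y$, the difference $(z|x)_c-(z|y)_c$ increases in steps of $1$ from a value $\le0$ to a value $\ge0$. Choose $c$ where its absolute value is at most $1$. The smaller of the two products is at most $\delta$, by \eqref{e:hyp} and $(x|y)_c=0$. Finally, $d(z,c)=(x|y)_z+(z|x)_c+(z|y)_c$.
\end{proof}

As in \cite{Mo}, give each simplex half the $\ell^1$ distance in barycentric coordinates, and give $X$ the resulting path metric. If a function on $V$ changes by at most $L$ along each edge, then its affine extension is $L$-Lipschitz on each simplex, hence on $X$. Applied to $d(v,\cdot)$, this shows that the path metric extends $d$, and we denote it by $d$ too. The space $(X,d)$ is proper, geodesic and hyperbolic, and its simplices have diameter at most $1$.

Fix a basepoint $o\in X$. We use the following standard facts; see \cite[III.H.3]{BH} and \cite[Chapters 7, 8]{GH}.
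\begin{itemize}
\item $\Xb=X\sqcup\partial X$ is compact and metrizable, $X$ is open and dense in it, and $\Isom(X)$ acts on it by homeomorphisms.
\item If $x_n,y_n\in X$ converge to $a,b\in\Xb$, then $(x_n|y_n)_o\to\infty$ if and only if $a=b\in\partial X$.
\item If $g\in\Isom(X)$ is \textsl{hyperbolic}, that is $\lim d(o,g^no)/n>0$, then $g$ fixes exactly two points $g_-,g_+\in\partial X$.
\end{itemize}

\subsection{The visual metrics $\sigma_z$}\label{ss:visual}
Put $\nu:=2^{-1/(2\delta)}$. For $x,y,z\in V$ let $q_z(x,y):=\nu^{(x|y)_z}$ if $x\ne y$, and $q_z(x,x):=0$. Let $\sigma_z(x,y)$ be the infimum of $\sum_i q_z(x_{i-1},x_i)$ over all finite sequences $x=x_0,\dots,x_n=y$ in $V$. Then $\sigma_z$ is symmetric and satisfies the triangle inequality. The next lemma is the classical chain argument of Frink \cite{Fr}.

\begin{lemma}\label{l:frink}
$q_z/2\le\sigma_z\le q_z$.
\end{lemma}
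\begin{proof}
Using \eqref{e:hyp} twice gives $q_z(x,y)\le2\max\{q_z(x,w),q_z(w,w'),q_z(w',y)\}$. We show by induction on $n$ that $q_z(x,y)\le2S$ for each sequence with sum $S$. Choose a step $(w,w')$ such that the parts before and after it each have sum at most $S/2$. By induction, all three terms in the maximum are at most $S$.
\end{proof}

\section{The metric $\dhat$ on $X$}\label{s:dhat}

\subsection{The function $D_X$}\label{ss:D}

\begin{definition}
A symmetric $\Isom(X)$-invariant function $D\colon V^2\to[0,\infty)$ is \textsl{admissible} if there are $A,C\ge1$ and $\mu\in(0,1)$ such that $d/A-C\le D\le Ad$ and
\begin{equation}\label{e:edge}
|\dd{a,a'|b,b'}_D|\le C\mu^{d(a,b)}\qquad\text{whenever }d(a,a')\le1,\ d(b,b')\le1.
\end{equation}
\end{definition}

\begin{proposition}\label{p:D}
Let $D_z:=\max\{4\sigma_z-1,0\}$. Then $D_X:=\sum_{z\in V}D_z$ is admissible.
\end{proposition}
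\begin{proof}
Symmetry, invariance and $D_X(x,x)=0$ are clear. Let $N$ bound the number of vertices in a ball of radius $6\delta+2$. If $D_z(x,y)\ne0$, then $q_z(x,y)>1/4$, so $(x|y)_z<4\delta$. By Lemma~\ref{l:proj}, $z$ is then within $6\delta+2$ of a vertex of $[x,y]$. Thus $D_X(x,y)$ has at most $N(d(x,y)+1)$ nonzero terms, each at most $3$. If $x\neq y$, every vertex of $[x,y]$ contributes at least $1$, by Lemma~\ref{l:frink}. Hence $d\le D_X\le6Nd$.

Take $a,a',b,b'$ as in \eqref{e:edge}, put $n:=d(a,b)$, and fix $z$. One of $a,b$ is at distance at least $n/2$ from $z$; by symmetry suppose it is $a$. Then $(a|a')_z\ge n/2-1$. Since $D_z$ is $4$-Lipschitz for $\sigma_z$ in each variable,
\[
|\dd{a,a'|b,b'}_{D_z}|\le4\sigma_z(a,a')\le4\nu^{n/2-1}.
\]
The left side is nonzero for at most $4N(n+3)$ vertices $z$. So \eqref{e:edge} holds for any $\mu\in(\sqrt\nu,1)$ and a suitable $C$.
\end{proof}

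From here on $D$ may be any admissible function. The canonical choice is $D=D_X$.

\subsection{From edges to arbitrary pairs}\label{ss:sum}
For a quadruple $(a,a',b,b')$ put
\[
m_1:=(a,b'|b,a'),\qquad m_2:=(a,b|b',a'),\qquad m:=(m_1+m_2)/2 .
\]
In a tree where $[a,a']$ and $[b,b']$ are disjoint, $m$ is the distance between them.

\begin{lemma}\label{l:sum}
The following hold on $V^4$.
\begin{itemize}
\item[\rm(a)] $|\dd{a,a'|b,b'}_D|\le C'\mu^{m}$ for some constant $C'$.
\item[\rm(b)] The double differences of $D$ and $d$ are $^{\times+}$equivalent.
\end{itemize}
\end{lemma}
\begin{proof}
\pt{a} Take geodesic edge paths $a=a_0,\dots,a_k=a'$ and $b=b_0,\dots,b_l=b'$. By the triangle inequality,
\begin{align*}
d(a_i,b_j)&\ge\max\{d(a,b)-(i+j),\ d(a',b')-k-l+(i+j)\}=m_1+|i+j-s_1|,\\
d(a_i,b_j)&\ge\max\{d(a,b')-l-(i-j),\ d(a',b)-k+(i-j)\}=m_2+|i-j-s_2|,
\end{align*}
where $s_1,s_2$ do not depend on $i,j$. Average the two bounds. Additivity and \eqref{e:edge} give
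\[
|\dd{a,a'|b,b'}_D|\le\sum_{i,j}C\mu^{d(a_i,b_j)}
\le C\mu^m\sum_{i,j}\mu^{|i+j-s_1|/2}\,\mu^{|i-j-s_2|/2}
\le\frac{4C\mu^m}{(1-\sqrt\mu)^2}.
\]

\pt{b} The quadruple $(x,c,c,y)$ has $m=-(x|y)_c/2$. So by (a),
\[
D(x,y)=D(x,c)+D(c,y)+O(1)\qquad\text{whenever }(x|y)_c\le\delta+1.
\]
Let $c,c'$ be projections of $b,b'$ to $[a,a']$. The last formula gives
\[
\dd{a,a'|b,b'}_D=\dd{a,a'|c,c'}_D+O(1)=\pm D(c,c')+O(1),
\]
with the sign $+$ if $c'$ precedes $c$ on $[a,a']$ and $-$ otherwise. The same computation applies to $d$, with the same sign, and $D$ is $^{\times+}$equivalent to $d$.
\end{proof}

\subsection{The metric $\dhat$ and Ptolemy's inequality}\label{ss:dhat}
By Lemma~\ref{l:sum}(b), $\dd{x,w|w,y}_D$ is bounded below. So there is a least integer $K\ge0$ such that $D+K$ satisfies the triangle inequality and is positive off the diagonal. Let $B\colon X^2\to\R$ be the extension of $D+K$ that is affine on simplices in each variable. Put
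\[
L:=\sup\{B(x,y)\mid x,y\in V,\ d(x,y)\le1\},\qquad \dhat:=\min\{B,\,3Ld\}.
\]

\begin{theorem}\label{t:dhat}\leavevmode
\begin{itemize}
\item[\rm(a)] $\dhat$ is an $\Isom(X)$-invariant metric on $X$. It is quasiisometric to $d$ and induces the same topology.
\item[\rm(b)] Both parts of Lemma~\ref{l:sum} hold for $\dhat$ on $X^4$.
\item[\rm(c)] For all sufficiently small $\kappa>0$ and all $a,a',b,b'\in X$, the sums
\[
S_1=\dhat(a,b)+\dhat(a',b'),\quad S_2=\dhat(a,b')+\dhat(a',b),\quad S_3=\dhat(a,a')+\dhat(b,b')
\]
satisfy $e^{\kappa S_1}\le e^{\kappa S_2}+e^{\kappa S_3}$.
\end{itemize}
\end{theorem}
\begin{proof}
\pt{a} $B$ is invariant and positive off the diagonal, and it satisfies the triangle inequality by averaging. By \ref{ss:hyp} it is $L$-Lipschitz in each variable, that is, $B(x,z)\le B(x,y)+Ld(y,z)$. Hence the minimum $\dhat$ is a metric. Since $B(x,x)\le L$, we have $B\le L(1+d)$. Therefore $\dhat=B$ where $d\ge1$, and $\dhat=B+O(1)$ everywhere. In particular $\dhat$ is quasiisometric to $d$. The identity $(X,d)\to(X,\dhat)$ is continuous and proper, so it is a homeomorphism.

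\pt{b} Moving four points to vertices of their simplices changes $m$ and all double differences by $O(1)$. This gives the $^{\times+}$equivalence. The double difference of $B$ is a convex combination of double differences of $D$ at such vertices, so Lemma~\ref{l:sum}(a) holds for $B$.

By the triangle inequality, each of $d(a,b)$, $d(a',b)$, $d(a,b')$, $d(a',b')$ is at least $\max\{m_1,m_2\}$. So the double differences of $\dhat$ and $B$ agree if $m\ge1$. If $m<1$ they differ by $O(1)$, which is absorbed in the constant because $\mu^m>\mu$.

\pt{c} After relabelling the points, it suffices to treat the case $S_1\ge S_2\ge S_3$. We have
\[
S_1-S_2=2\dd{a,a'|b,b'},\qquad S_1-S_3=2\dd{a,b'|b,a'},\qquad S_2-S_3=2\dd{a,b|b',a'}.
\]
The $^{\times+}$equivalence gives $m_1\ge(S_1-S_3)/A'-O(1)$ for some $A'>0$, and $m_2\ge-O(1)$. The decay estimate then gives $S_1-S_2\le C''e^{-\gamma(S_1-S_3)}$ for some constants $C'',\gamma>0$. For $\kappa\le\min\{\gamma,1/C''\}$ we get
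\[
1-e^{-\kappa(S_1-S_2)}\le\kappa(S_1-S_2)\le e^{-\kappa(S_1-S_3)}.
\]
Multiply by $e^{\kappa S_1}$.
\end{proof}

To keep the construction canonical, let $1/\kappa$ be the least integer $\ge3$ for which the inequality in (c) always holds.

\section{The function $\rho$ and the cross-ratio in $\Xb$}\label{s:rho}

For $a,b\in X$ put
\[
\rho(a,b):=e^{-2\kappa\dd{a|b}_o}=e^{\kappa(\dhat(a,b)-\dhat(a,o)-\dhat(b,o))}.
\]

\begin{theorem}\label{t:rho}
$\rho$ extends to a continuous symmetric function $\Xb^2\to[0,1]$. It satisfies $\rho(o,\cdot)=1$, and $\rho(a,b)=0$ exactly when $a=b\in\partial X$. For all $a,b,c,u\in\Xb$,
\begin{align}
\rho(a,b)\rho(c,u)&\le\rho(b,c)\rho(a,u)+\rho(a,c)\rho(b,u),\label{e:P}\\
\rho(a,b)\rho(c,c)&\le\rho(a,c)\rho(c,b),\label{e:T}\\
\rho(a,a)\rho(b,b)&<\rho(a,b)^2\quad\text{if }a\ne b.\label{e:S}
\end{align}
For each $g\in\Isom(X)$ there is a continuous function $j_g>0$ on $\Xb$ such that
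\begin{equation}\label{e:G}
\rho(ga,gb)=j_g(a)\,j_g(b)\,\rho(a,b).
\end{equation}
\end{theorem}
\begin{proof}
On $X$ the factors involving $o$ cancel in \eqref{e:P}--\eqref{e:S}. What remains is, respectively, Theorem~\ref{t:dhat}(c), the triangle inequality, and $\dhat(a,b)>0$. With $u=o$, \eqref{e:P} is the triangle inequality for $\rho$. Also $\dd{x|y}_o$ is $1$-Lipschitz in $x$. Hence
\[
|\rho(x,y)-\rho(x',y)|\le\min\{\rho(x,x'),\,2\kappa\dhat(x,x')\}\qquad\text{for }x,x',y\in X.
\]
The Gromov products of $\dhat$ and $d$ are $^{\times+}$equivalent, so the right side tends to $0$ when $x$ and $x'$ tend to the same point of $\Xb$. Thus $\rho$ has a limit along $X^2$ at every point of $\Xb^2$, and these limits define a continuous extension. Its zeros are as stated by \ref{ss:hyp}, which also gives \eqref{e:S} when $a$ or $b$ is in $\partial X$. Inequalities \eqref{e:P} and \eqref{e:T} pass to the limit.

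On $X$, \eqref{e:G} holds with
\[
j_g(x):=e^{\kappa(\dhat(x,o)-\dhat(x,g^{-1}o))}=e^{-\kappa\dhat(o,g^{-1}o)}/\rho(x,g^{-1}o).
\]
The last expression is continuous and positive on $\Xb$, so \eqref{e:G} passes to the limit too.
\end{proof}

On $X^4$ we have
\begin{equation}\label{e:cr}
e^{2\kappa\dd{a,a'|b,b'}}=\frac{\rho(a,b)\,\rho(a',b')}{\rho(a',b)\,\rho(a,b')}.
\end{equation}
On $\Xb^4$, numerator and denominator vanish together only if three of the points are the same point of $\partial X$. So \eqref{e:cr} extends the double difference to all other quadruples, as a continuous $\Isom(X)$-invariant function with values in $\Rb:=[-\infty,\infty]$. Its exponential is the \textsl{cross-ratio}. The extension is finite when $b,b'\in X$, and the identities of~\ref{ss:dd} persist when their terms are finite. Note that
\begin{equation}\label{e:j}
e^{2\kappa\dd{a,b|o,g^{-1}o}}=j_g(a)/j_g(b).
\end{equation}

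\section{The metric $d_*$ on the symmetric join}\label{s:join}

\subsection{The join and its three actions}\label{ss:join}
The \textsl{symmetric join} $\circledast\Xb$ is the set of symbols $[a,b;t]$, with $a,b\in\Xb$ and $t\in\Rb$, subject to the identifications
\[
[a,b;-\infty]=[b,a;\infty]=[a,a;t]=:a .
\]
So $\Xb\subseteq\circledast\Xb$. For fixed $a\ne b$, the points $[a,b;t]$ form the \textsl{line} from $a$ to $b$. Let $\partial^2X$ be the set of ordered pairs of distinct points of $\partial X$, and put
\[
Y:=\circledast\Xb\setminus\partial X,\qquad \F:=\{[a,b;t]\mid(a,b)\in\partial^2X,\ t\in\R\}\subseteq Y .
\]
The set $\F$ is the \textsl{flow space}. Let $\Omega\subseteq\Xb^2\times\Rb$ be the set of triples that represent points of $Y$, and $\pi\colon\Omega\to Y$ the projection.

The groups $\R$, $\mathbb Z_2$ and $\Isom(X)$ act on $x=[a,b;t]$ by
\[
r^+x:=[a,b;t+r],\qquad x^\star:=[b,a;-t],\qquad gx:=[ga,gb;\,t+\dd{a,b|o,g^{-1}o}].
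\]
The third formula defines an action because, by invariance and additivity,
\[
\dd{a,b|o,g^{-1}o}+\dd{ga,gb|o,f^{-1}o}=\dd{a,b|o,(fg)^{-1}o}.
\]
It commutes with the other two actions, and $(r^+x)^\star=(-r)^+x^\star$. All three preserve $Y$ and $\F$, and the first two fix $\Xb$ pointwise.

\subsection{The horofunction $\beta$}\label{ss:beta}
Let $C(\Xb)$ be the space of continuous functions with the supremum norm, and write $\rho_a:=\rho(a,\cdot)$. The map $a\mapsto\rho_a\in C(\Xb)$ is continuous by compactness, and injective by \eqref{e:S}. To $x=[a,b;t]$ assign the convex combination
\[
v_x:=\frac{e^{-\kappa t}\rho_a+e^{\kappa t}\rho_b}{e^{-\kappa t}+e^{\kappa t}}\in C(\Xb),
\]
read as $\rho_a$ for $t=-\infty$ and as $\rho_b$ for $t=\infty$. It depends only on $x$, it is continuous in $(a,b,t)$, and $v_x(o)=1$. By Theorem~\ref{t:rho},
\begin{equation}\label{e:pos}
x\in Y\quad\Longleftrightarrow\quad v_x>0\text{ on all of }\Xb .
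\end{equation}
For $x\in Y$ we have $\rho(a,b)>0$. Let $p_x$ be the positive multiple of $v_x$ such that
\begin{equation}\label{e:norm}
p_x(a)\,p_x(b)=\rho(a,b),
\end{equation}
and put $h_x:=\kappa^{-1}\log p_x\in C(\Xb)$. If $x\in X$, every representative of $x$ gives $p_x=\rho_x/\sqrt{\rho(x,x)}$, so that
\begin{equation}\label{e:kur}
h_x(u)=\dhat(x,u)-\dhat(o,u)\qquad\text{for }x,u\in X.
\end{equation}
Thus $h_x$ is well defined, and it is continuous in $(a,b,t)\in\Omega$. For $x,y\in Y$ and $u\in\Xb$ define the \textsl{horofunction} $\beta$ and a pseudometric $\dx$ by
\[
\beta_u(x,y):=h_x(u)-h_y(u),\qquad \dx(x,y):=\|h_x-h_y\|.
\]
By \eqref{e:kur}, $\dx=\dhat$ on $X$.

\begin{lemma}\label{l:inv}
$h_{x^\star}=h_x$ and $\beta_{gu}(gx,gy)=\beta_u(x,y)$ for $g\in\Isom(X)$.
\end{lemma}
\begin{proof}
The first identity is clear. By \eqref{e:G} and \eqref{e:j}, the function $v_{gx}\circ g$ is proportional to $j_gv_x$. By \eqref{e:G} and \eqref{e:norm}, $p_{gx}\circ g=j_gp_x$. The factor $j_g$ cancels in $\beta$.
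\end{proof}

Replacing $o$ by $o'$ also multiplies $\rho(a,b)$ by a factor $j(a)j(b)$, where $j$ is defined like $j_g$ with $o'$ in place of $g^{-1}o$. So the change of coordinate $t\mapsto t+\dd{a,b|o,o'}$ preserves $\beta$, by the same proof. By additivity it also preserves the three actions. The construction is therefore independent of the basepoint.

\begin{lemma}\label{l:line}
Let $a\ne b$ in $\Xb$ and $x_t:=[a,b;t]$. There is a continuous $\omega\colon\R\to(0,1]$ such that, for real $s\le t$,
\[
\dx(x_s,x_t)=\beta_a(x_t,x_s)=-\beta_b(x_t,x_s)=\int_s^t\omega .
\]
If $a,b\in\partial X$, then $\omega=1$.
\end{lemma}
\begin{proof}
Differentiating the definition of $h$ gives
\[
\frac{\partial}{\partial t}h_{x_t}(u)=\tau(u)-\frac{\tau(a)+\tau(b)}2,\qquad\text{where}\quad
\tau:=\frac{e^{\kappa t}\rho_b-e^{-\kappa t}\rho_a}{e^{\kappa t}\rho_b+e^{-\kappa t}\rho_a}.
\]
The number $\tau(u)\in[-1,1]$ is a strictly increasing function of $\rho_b(u)/\rho_a(u)\in[0,\infty]$. By \eqref{e:T} this ratio is largest at $u=a$ and smallest at $u=b$, and by \eqref{e:S} these two values differ. Put $\omega:=(\tau(a)-\tau(b))/2$. The derivative lies in $[-\omega,\omega]$, and it equals $\omega$ at $u=a$ and $-\omega$ at $u=b$. Now integrate. If $a,b\in\partial X$, then $\tau(a)=1$ and $\tau(b)=-1$.
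\end{proof}

\subsection{The metric $d_*$}\label{ss:dstar}
By Lemma~\ref{l:line}, $\dx(x,r^+x)\le|r|$ on $Y$. So $r\mapsto\dx(r^+x,r^+y)$ is $2$-Lipschitz, and we can define
\[
d_*(x,y):=\int_{\R}\dx(r^+x,r^+y)\,\frac{e^{-|r|}}2\,dr,\qquad x,y\in Y.
\]

\begin{theorem}\label{t:dstar}\leavevmode
\begin{itemize}
\item[\rm(a)] $d_*$ is a metric on $Y$, invariant under $\Isom(X)$ and $\star$. It equals $\dhat$ on $X$, and $|d_*-\dx|\le2$.
\item[\rm(b)] Each map $r^+$ is bi-Lipschitz with constant $e^{|r|}$.
\item[\rm(c)] $\pi\colon\Omega\to(Y,d_*)$ is continuous.
\item[\rm(d)] The part of each line that lies in $Y$ is isometric to an interval. For $x\in\F$ we have $d_*(x,r^+x)=|r|$ and $d_*(x,x^\star)=2$.
\end{itemize}
\end{theorem}
\begin{proof}
\pt{a} By Lemma~\ref{l:inv} and the evenness of the weight, $d_*$ is an invariant pseudometric. It equals $\dhat$ on $X$ because the flow fixes $X$. Also $|d_*-\dx|\le\int|r|e^{-|r|}dr=2$.

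Suppose $d_*(x,y)=0$, where $x=[a,b;t]$ and $y=[a',b';t']$. Then $p_{r^+x}=p_{r^+y}$ for all $r$. Dividing by the values at $o$ gives $v_{r^+x}=v_{r^+y}$. We may choose the representatives with $t,t'\in\R$. Letting $r\to\pm\infty$ gives $a=a'$ and $b=b'$. Then $x=y$, trivially if $a=b$ and by Lemma~\ref{l:line} otherwise.

\pt{b} Change variables and use $e^{-|s-r|}\le e^{|r|}e^{-|s|}$.

\pt{c} Let $x_n$ and $x$ be the images of a convergent sequence in $\Omega$ and of its limit. By the continuity of $h$, we have $\dx(r^+x_n,r^+x)\to0$ for every $r$. These functions of $r$ are at most $\dx(x_n,x)+2|r|$, so dominated convergence applies.

\pt{d} By Lemma~\ref{l:line}, $\dx$ is additive along a line. The flow preserves the order on the line, so $d_*$ is additive too. With (c), this proves the first claim. For $x\in\F$, Lemmas~\ref{l:inv} and~\ref{l:line} give $\dx(s^+x,s^+r^+x)=|r|$ and $\dx(s^+x,s^+x^\star)=\dx(s^+x,(-s)^+x)=2|s|$. Integrate in $s$.
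\end{proof}

\section{The topology and coarse geometry of $Y$}\label{s:top}

\begin{proposition}\label{p:top}
$(Y,d_*)$ is proper and $\pi$ is a closed map. In particular:
\begin{itemize}
\item[\rm(a)] $\F$ is closed in $Y$, and $\pi\colon\partial^2X\times\R\to\F$ is a homeomorphism;
\item[\rm(b)] $\beta$ is continuous on $\Xb\times Y^2$.
\end{itemize}
\end{proposition}
\begin{proof}
We have $h_o=0$. So if $d_*(o,x)\le R$, then $\|h_x\|\le R+2$, and
\[
v_x=p_x/p_x(o)\ge e^{-2\kappa(R+2)}\quad\text{on }\Xb .
\]
This inequality defines a compact subset of $\Xb^2\times\Rb$, which lies in $\Omega$ by \eqref{e:pos}. As $\pi$ is continuous, the preimage of every closed ball is compact. Hence closed balls are compact and $\pi$ is closed.

The set $\pi^{-1}(\F)=\partial^2X\times\R$ equals $\Omega\cap((\partial X)^2\times\Rb)$. So it is closed in $\Omega$, and $\pi$ is injective on it. This gives (a). Since $\pi$ is a quotient map, $x\mapsto h_x\in C(\Xb)$ is continuous on $Y$. This gives (b).
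\end{proof}

\begin{proposition}\label{p:cob}
$X$ is cobounded in $(Y,d_*)$.
\end{proposition}
\begin{proof}
Since $X^2\times\R$ is dense in $\Omega$, it suffices to treat $x=[a,b;t]$ with $a,b\in X$ and $t\in\R$. Every point $w$ of a $d$-geodesic from $a$ to $b$ has $\dd{a|b}_w=O(1)$, by Theorem~\ref{t:dhat}(b). By \eqref{e:norm} and \eqref{e:kur}, the values of $h_x-h_w$ at $a$ and $b$ add up to $-2\dd{a|b}_w$. So it is enough to find such a $w$ for which $h_x-h_w$ has bounded oscillation. Equivalently, some multiple of $v_x$ should lie between $\rho_w$ and $O(1)\rho_w$.

Let $\phi(w):=\rho(a,w)/\rho(b,w)$. If $e^{2\kappa t}\le\phi(a)$, then \eqref{e:T} gives $\rho_a\le\rho_a+e^{2\kappa t}\rho_b\le2\rho_a$, and we take $w=a$. Symmetrically, if $e^{2\kappa t}\ge\phi(b)$ we take $w=b$. Otherwise $\phi(w)=e^{2\kappa t}$ for some $w$ on the geodesic. Then $v_x$ is proportional to the middle term of
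\[
\rho(a,b)\rho_w\ \le\ \rho(b,w)\rho_a+\rho(a,w)\rho_b\ \le\ \frac{2\rho(a,w)\rho(b,w)}{\rho(w,w)}\,\rho_w ,
\]
where the inequalities are \eqref{e:P} and \eqref{e:T}. The ratio of the outer terms is $2e^{2\kappa\dd{a|b}_w}=O(1)$.
\end{proof}

\section{Exponential convergence of lines in $\F$}\label{s:conv}

For distinct $a,b,c\in\partial X$ put $[a,c;t]_b:=[a,c;\,t+\dd{a,c|b,o}]$. This is the parametrization of \cite[8.1]{Mi}, with origin at the projection of $b$. Two points $x,y$ lie on the same \textsl{horosphere} at $c$ if $\beta_c(x,y)=0$.

\begin{theorem}\label{t:conv}
For every $t\in\R$, the points $x=[a,c;t]_b$ and $y=[b,c;t]_a$ satisfy
\[
\beta_c(x,y)=0,\qquad \dx(x,y)\le\frac{e^{-2\kappa t}}{\kappa},\qquad d_*(x,y)\le\frac{e^{-2\kappa t}}{\kappa(1-4\kappa^2)} .
\]
\end{theorem}
\begin{proof}
Put $\eta:=e^{-2\kappa t}$. By \eqref{e:cr}, $v_x$ and $v_y$ are proportional to
\[
f:=\eta\,\rho(b,c)\rho_a+\rho(a,b)\rho_c\qquad\text{and}\qquad f':=\eta\,\rho(a,c)\rho_b+\rho(a,b)\rho_c .
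\]
The normalizing factors in \eqref{e:norm} agree, since
\[
\frac{f(a)f(c)}{\rho(a,c)}=\eta\,\rho(a,b)\rho(b,c)\rho(a,c)=\frac{f'(b)f'(c)}{\rho(b,c)} .
\]
So $h_x-h_y=\kappa^{-1}\log(f/f')$, and this vanishes at $c$. By \eqref{e:P},
\[
|f-f'|\le\eta\,\rho(a,b)\rho_c\le\eta\min\{f,f'\}.
\]
Hence $\dx(x,y)\le\kappa^{-1}\log(1+\eta)\le\eta/\kappa$. For the last bound, replace $t$ by $t+r$ and integrate, using $2\kappa<1$.
\end{proof}

\section{The geodesic flow theorem}\label{s:main}

The \textsl{translation length} of $g\in\Isom(X)$ is $\hat l(g):=\lim_n\dhat(o,g^no)/n$. The limit exists by subadditivity. The parts below are lettered as in \cite[Theorem 60]{Mi}.

\begin{theorem}[Mineyev]\label{t:main}
Let $X$ be an infinite hyperbolic complex. The metric $\dhat$ and the metric space $(\F,d_*)$ built from $D_X$ are canonically determined by $X$ and have the following properties.
\begin{itemize}
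\item[\rm(a)] $\F$ is homeomorphic to $\partial^2X\times\R$.
\item[\rm(b)] Closed balls in $\F$ are compact.
\item[\rm(c)] If some $\Isom(X)$-orbit is cobounded in $X$, then $\F$ is $^+$isometric to $(X,\dhat)$ and quasiisometric to $(X,d)$.
\item[\rm(d)] $\Isom(X)$ acts on $\F$ by isometries.
\item[\rm(e)] $\R$ acts freely on $\F$ by bi-Lipschitz homeomorphisms that commute with $\Isom(X)$. Every orbit map $r\mapsto r^+x$ is an isometric embedding of $\R$.
\item[\rm(f)] The involution $\star$ is an isometry of $\F$ without fixed points. It commutes with $\Isom(X)$, reverses the flow, has bounded displacement, and is the identity on $\partial X$.
\item[\rm(g)] The horofunction $\beta\colon\Xb\times\F^2\to\R$ is continuous, and
\begin{gather*}
\beta_u(x,y)=\beta_u(x^\star,y)=\beta_u(x,y^\star)=\beta_{gu}(gx,gy)\quad\text{for }g\in\Isom(X),\\
\beta_u(x,y)+\beta_u(y,z)=\beta_u(x,z).
\end{gather*}
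If $x,y$ lie on the line from $a$ to $b$, then $|\beta_a(x,y)|=|\beta_b(x,y)|=d_*(x,y)$.
\item[\rm(h)] There are $M\ge0$ and $\lambda\in(0,1)$, depending only on $X$, such that the following holds. Let $a,b,c\in\partial X$ be distinct, $t\in\R$, $x=[a,c;t]_b$ and $y=[b,c;t]_a$. Then $x,y,x^\star,y^\star$ lie on one horosphere at $c$, and
\[
d_*(x,y)=d_*(x^\star,y^\star)\le M\lambda^t .
\]
Any two of the four points are within $M\lambda^t$ of each other in $\dx$.
\item[\rm(i)] For hyperbolic $g\in\Isom(X)$ and every $y\in\F$,
\[
\hat l(g)=\lim_{n\to\infty}d_*(y,g^ny)/n=\inf_{x\in\F}d_*(x,gx).
\]
The infimum is attained at every point $[g_-,g_+;t]$, $t\in\R$.
\end{itemize}
Properties {\rm(a)--(i)} also hold for any admissible $D$ in place of $D_X$, with constants depending on $D$.
\end{theorem}

\noindent\textbf{Remark.} In \cite{Mi}, part (h) is said to hold similarly for the reversed lines. For two lines of opposite orientation this has to be read as above, in $\dx$ or after applying $\star$ to one of them, because $d_*(x,x^\star)=2$ both here and in \cite{Mi}.

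\begin{proof}[Proof of Theorem~\ref{t:main}]
The numbers $\delta,K,L,\kappa$ are determined by $X$, and the basepoint is immaterial by~\ref{ss:beta}.

Parts \textbf{(a)} and \textbf{(b)} follow from Proposition~\ref{p:top}. Parts \textbf{(d)}, \textbf{(e)} and \textbf{(f)} follow from \ref{ss:join} and Theorem~\ref{t:dstar}. In \textbf{(g)}, the cocycle identity holds by definition, and the rest is Proposition~\ref{p:top}(b), Lemmas~\ref{l:inv} and~\ref{l:line}, and Theorem~\ref{t:dstar}(d). Part \textbf{(h)} is Theorem~\ref{t:conv} together with the invariance of $h$ and $d_*$ under $\star$.

\pt{c} Move the midpoints of longer and longer geodesics into a fixed ball. A subsequence converges to a bi-infinite geodesic, so $\F\ne\emptyset$. By Proposition~\ref{p:cob}, one $\Isom(X)$-orbit is cobounded in $Y$, hence every orbit is. So $\F$ and $X$ are both cobounded in $(Y,d_*)$. Sending each point of $\F$ to a nearest point of $X$ is then a $^+$isometry to $(X,\dhat)$, which is quasiisometric to $(X,d)$.

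\pt{i} By the triangle inequality, $\lim d_*(y,g^ny)/n$ is the same for all $y\in Y$ and is at most $d_*(y,gy)$. Taking $y=o$ shows that it equals $\hat l(g)$. If $z=[g_-,g_+;t]$, then $gz=s^+z$ for some $s\in\R$. So $g^nz=(ns)^+z$ and $d_*(z,g^nz)=n|s|$. Thus $\hat l(g)=|s|=d_*(z,gz)$.
\end{proof}

\section{General remarks}\label{s:remarks}

\subsection{The original metrics}
Our $\dhat$ and $d_*$ are given by other formulas than those of \cite{Mi}, but the proof covers the original choices as well. The Mineyev--Yu metric on $V$ is admissible; see \cite{MY} and \cite[6.1]{Mi}. For this $D$ we have $K=0$, and $\dhat$ is the metric of \cite{Mi} as corrected in \cite{Mo}.

For $x=[a,b;t]\in\F$ we have $p_x=\rho(a,b)^{-1/2}(e^{-\kappa t}\rho_a+e^{\kappa t}\rho_b)$. Replace this sum by a maximum. The resulting function $h'_x$ satisfies
\[
h'_x(u)+\dhat(o,u)=\dd{a|b}_u+|t-\dd{a,b|u,o}|\qquad\text{for }u\in X.
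\]
The right side is the function $\ell(u,x)$ of \cite[3.1]{Mi}. So $h'$ yields exactly the horofunction and the metric of \cite{Mi} on $\F$; call this metric $d'_*$. Clearly $|h'_{r^+x}-h'_x|\le|r|$, with equality at $a$ and $b$, which is Lemma~\ref{l:line} for $h'$. On $\F$, the proofs of Lemma~\ref{l:inv} and Theorems~\ref{t:dstar} and~\ref{t:conv} apply with maxima in place of sums. Moreover $0\le h_x-h'_x\le\kappa^{-1}\log2$, so $d'_*=d_*+O(1)$. The identity $(\F,d_*)\to(\F,d'_*)$ is thus a continuous $^+$isometry defined on a proper space, hence a homeomorphism. All of Theorem~\ref{t:main} follows for $d'_*$.

\subsection{The join of an arbitrary metric space}
Let $(X,\dhat)$ be any metric space, take any $\kappa>0$, and read $X$ for $\Xb$. Then $\rho_a\ge e^{-2\kappa\dhat(a,o)}$, and $a\mapsto\rho_a$ is Lipschitz in the supremum norm. These two facts replace compactness in Section~\ref{s:join}, which makes no use of \eqref{e:P}. So Theorem~\ref{t:dstar} holds for $\circledast X$: it has an invariant metric that extends $\dhat$, makes every line a geodesic, and makes the flow bi-Lipschitz.

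On $\circledast X\setminus X$ this metric induces the product topology in the coordinates $(a,b,t)$. One direction is Theorem~\ref{t:dstar}(c). For the other, let $x_n=[a_n,b_n;t_n]$ converge to $x=[a,b;t]$ in this set. The integrand of $d_*$ is $2$-Lipschitz, so $v_{r^+x_n}\to v_{r^+x}$ uniformly for each $r$. The ratio
\[
\frac{\|v_{1^+x}-v_x\|}{\|v_x-v_{(-1)^+x}\|}=\frac{\cosh\kappa(t-1)}{\cosh\kappa(t+1)}
\]
is strictly monotone in $t$, so $t_n\to t$. Solving the two linear equations for $v_{x_n}$ and $v_{1^+x_n}$ gives $\rho_{a_n}\to\rho_a$ and $\rho_{b_n}\to\rho_b$ uniformly. Thus $\log(\rho_{a_n}/\rho_a)\to0$ uniformly. The values of this function at $a$ and $a_n$ differ by $2\kappa\dhat(a,a_n)$. Hence $a_n\to a$, and likewise $b_n\to b$.

\subsection{Index of symbols}\leavevmode

\begin{center}\small
\begin{tabular}{ll@{\qquad}ll}
$\dd{\cdot,\cdot|\cdot,\cdot}$, $(\cdot,\cdot|\cdot,\cdot)$ & \ref{ss:dd} & $\rho$, $j_g$ & \ref{s:rho}\\
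$V$, $d$, $\delta$, $o$, $g_\pm$ & \ref{ss:hyp} & $\circledast\Xb$, $Y$, $\F$, $\Omega$, $\pi$, $r^+$, $\star$ & \ref{ss:join}\\
$\nu$, $q_z$, $\sigma_z$ & \ref{ss:visual} & $v_x$, $p_x$, $h_x$, $\beta$, $\dx$ & \ref{ss:beta}\\
$D_X$, admissible & \ref{ss:D} & $d_*$ & \ref{ss:dstar}\\
$m_1$, $m_2$, $m$ & \ref{ss:sum} & $[a,c;t]_b$ & \ref{s:conv}\\
$\dhat$, $\kappa$ & \ref{ss:dhat} & $\hat l(g)$ & \ref{s:main}
\end{tabular}
\end{center}

\end{document}
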